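\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\spl}{\mathrm{sp}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title{Hopf algebras and reliability roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which complex numbers are roots of all-terminal reliability polynomials of graphs. A number $p\neq 1$ is such a root if and only if $1/p$ is an algebraic integer with no conjugate in the real interval $(-1,\infty)$. For every $k$, each of these numbers other than $-1$ is a root for some simple $k$-edge-connected graph. We also determine the roots that arise from series-parallel graphs.

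The proof treats reliability as a logarithm in a Hopf algebra of graphs. A cone formula, resembling the convolutions used by Krajewski, Moffatt and Tanasa to define Tutte polynomials, removes the obstructions at the complex places of a number field. A local-global principle then turns estimates at the individual places into an exact root.
\end{abstract}

\maketitle

\section{Introduction and overview}\label{s.intro}

Suppose that each edge of a connected graph $G$ fails independently with probability $p$. The probability that the surviving edges still connect all the vertices is the \emph{all-terminal reliability polynomial} $\Rel(G;p)$. It is the standard measure of the robustness of a network and, up to a simple factor, it is the restriction of the Tutte polynomial $T_G(x,y)$ to the line $x=1$. A complex zero of one of these polynomials is called a \emph{reliability root}.

Work on reliability roots has followed three lines. The first concerns their location. J.~Brown and C.~Colbourn \cite{BC} showed that the real roots lie in $[-1,0)\cup\{1\}$, and conjectured that all roots lie in the closed unit disc. D.~Wagner \cite{Wa} proved this for series-parallel graphs, but G.~Royle and A.~Sokal \cite{RS} found counterexamples, and Brown and L.~Mol \cite{BM} reached modulus about $1.11$. F.~Bencs, C.~Piombi and G.~Regts \cite{BPR} showed that the roots are dense in the plane if they are unbounded, and recorded boundedness as an open question. The second line asks what changes when the graphs must be simple, or highly edge-connected. Here Brown and Mol \cite{BM} gave examples with roots outside the disc, M.~Omar \cite{Om} proved that the real roots of simple graphs are dense in $[-1,0]$, and P.~Buys \cite{Bu} proved that their complex roots are dense in the disc. The third line is arithmetic: Brown and C.~DeGagn\'e \cite{BD} showed that the rational roots are $1,-1,-\frac12,-\frac13,\ldots$.

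Behind all three lies one problem: \emph{which complex numbers are reliability roots?} (The same question for chromatic polynomials was posed by P.~Cameron and K.~Morgan \cite{CM}.) A density theorem cannot settle it, since such a theorem does not say whether any given number is a root. We solve the problem completely.
\begin{quote}
A number $p\neq1$ is a reliability root if and only if $1/p$ is an algebraic integer with no conjugate in the real interval $(-1,\infty)$.
\end{quote}
With the single exception of $p=-1$, the answer is unchanged if the graphs must be simple and $k$-edge-connected, for any $k$. It does change for series-parallel graphs, and we give the answer for that class as well.

One step of our proof resembles the description by T.~Krajewski, I.~Moffatt and A.~Tanasa \cite{KMT} of Tutte polynomials as convolution products $\exp_*(f)\ast\exp_*(g)$ in the Hopf algebra of a minor system. In that setting one can invert a character by changing the sign of its exponent, and this is how convolution formulae are derived in \cite{KMT}. We work in a Hopf algebra where reliability is itself an exponent. The reliability of a cone is then a product of two exponentials, one of them the inverse character. This lets graphs imitate the inverse character, which is not subject to the inequality that confines the roots of series-parallel graphs to the disc.

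That step gives only estimates, one for each embedding of a number field in $\mathbb{C}$. The main work is to pass from these to an exact zero. We do so with a local-global principle for subsets of a number field that are closed under the series and parallel laws.

Several ingredients have precedents. The use of theta graphs together with a cone comes from Sokal's work on chromatic roots \cite{So}. The two-terminal calculus of Section~\ref{ss.two} is standard (see \cite{BM,BPR}), and complete graphs minus an edge were used as gadgets in \cite{BM,Om}. The plan of showing that a set of realisable ratios is an additive group, and then a field, is borrowed from J.~Salez's determination of the eigenvalues of trees \cite{Sa}.

Section~\ref{s.hopf} sets up the Hopf algebra and states our results. Section~\ref{s.lg} proves the local-global principle. Section~\ref{s.places} checks its hypotheses, one kind of place at a time, and completes the proofs.

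\section{Reliability as a logarithm in a Hopf algebra}\label{s.hopf}

\subsection{The Hopf algebra and a convolution formula}
Graphs are finite, and may have loops and parallel edges unless they are called simple. In a \emph{weighted graph} $G=(V,E)$ each edge $e$ has a complex weight $y_e$. For $A\subseteq E$ we write $v^A:=\prod_{e\in A}(y_e-1)$, and $\kappa(A)$ for the number of components of $(V,A)$. Set
\[ c(G):=\sum_{A\subseteq E,\ \kappa(A)=1} v^A . \]
Thus $c$ vanishes on disconnected graphs and on the graph with no vertices. Replacing two parallel edges by a single edge, weighted by the product of their weights, does not change $c$.

Suppose that $G$ is connected, with $n$ vertices and $m$ edges, and put
\[ h_G(y):=T_G(1,y)=\sum_{A\subseteq E,\ \kappa(A)=1}(y-1)^{|A|-n+1}. \]
This is a monic polynomial with integer coefficients. If every edge has weight $y=1/p$, then
\begin{equation}\label{e.rel}
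c(G)=(y-1)^{n-1}h_G(y), \qquad \Rel(G;p)=p^m c(G).
\end{equation}
Since $\Rel(G;0)=1$, the reliability roots other than $1$ are the reciprocals of the non-zero roots of the polynomials $h_G$.

Let $\mathcal{H}$ be the complex vector space spanned by the isomorphism classes of weighted graphs, graded by the number of vertices. It is a Hopf algebra under disjoint union and the coproduct
\[ \Delta(G)=\sum_{W\subseteq V}G[W]\otimes G[V\setminus W] \]
(see \cite{Sch}). In the language of \cite{KMT}, it comes from the minor system in which both minor operations delete a vertex. For linear maps $f,g:\mathcal{H}\to\mathbb{C}$ the convolution product is $f\ast g:=(f\otimes g)\circ\Delta$, and it is commutative. If $f$ vanishes in degree zero, then
\[ \exp_*(f)(G)=\sum_{\pi}\prod_{B\in\pi}f(G[B]), \]
where $\pi$ runs over the partitions of $V$. Grouping edge sets according to their components gives the well-known formula (see \cite{SS})
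\begin{equation}\label{e.Z}
Z_q(G):=\exp_*(qc)(G)=\sum_{A\subseteq E}q^{\kappa(A)}v^A .
\end{equation}
In particular $Z_1(G)=\prod_e y_e$. So $c$ is the logarithm of the character $Z_1$, and $Z_{-1}$ is the inverse of that character.

The \emph{cone} $\widehat{G}_\eta$ is obtained by adding a new vertex and joining it to each vertex of $G$ by an edge of weight $\eta$. Define $c_\eta(G):=\eta^{|V|}c(G)$.

\begin{proposition}\label{p.cone}
For every weighted graph $G$,
\[ c(\widehat{G}_\eta)=\big[\exp_*(c_\eta)\ast\exp_*(-c)\big](G). \]
In particular, $c(\widehat{G}_0)=Z_{-1}(G)$.
\end{proposition}
\begin{proof}
A connected spanning subgraph of the cone consists of an arbitrary set $A\subseteq E$ together with, for the vertex set $B$ of each component of $(V,A)$, a non-empty set of new edges into $B$. The choices for $B$ contribute $\eta^{|B|}-1$. Hence $c(\widehat{G}_\eta)=\exp_*(c_\eta-c)(G)$, and the exponential factorises because $\ast$ is commutative. Finally, $c_0=0$.
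\end{proof}

This is the form of a Tutte polynomial of a Hopf algebra in \cite{KMT}, except that the exponents here are not confined to degree one.

\subsection{Two-terminal graphs}\label{ss.two}
A \emph{two-terminal graph} $N$ is a connected loopless weighted graph with two distinguished vertices $s\neq t$. Let $\spl(N)$ be the sum of $v^A$ over the sets $A$ for which $(V,A)$ has exactly two components, one containing $s$ and the other $t$. If $N/st$ is obtained by identifying the terminals, then
\begin{equation}\label{e.id}
c(N/st)=c(N)+\spl(N).
\end{equation}
The \emph{resistance} and the \emph{effective weight} of $N$ are
\[ u(N):=\frac{\spl(N)}{c(N)}, \qquad Y(N):=1+\frac{c(N)}{\spl(N)}, \]
each defined when its denominator is non-zero. A single edge of weight $y$ has resistance $1/(y-1)$ and effective weight $y$.

\begin{lemma}\label{l.sp}
Let $N_1$ and $N_2$ be two-terminal graphs, and write $c_i=c(N_i)$ and $\spl_i=\spl(N_i)$.
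\begin{enumerate}
\item Their series composition has $c=c_1c_2$ and $\spl=c_1\spl_2+\spl_1c_2$. So resistances add.
\item Their parallel composition has $c=c_1c_2+c_1\spl_2+\spl_1c_2$ and $\spl=\spl_1\spl_2$. So effective weights multiply.
\item Suppose that $\spl_1\neq0$ and that an edge of $N_2$ has weight $Y(N_1)$. Replacing that edge by a copy of $N_1$ multiplies both $c_2$ and $\spl_2$ by $\spl_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In any subgraph counted by $c$ or $\spl$, each vertex of a constituent $N_i$ is joined within $N_i$ to one of the terminals of $N_i$. So the part lying in $N_i$ is counted either by $c_i$, when it acts as a present edge, or by $\spl_i$, when it acts as an absent edge. All three items follow; for the third, use $c_1=\spl_1\cdot(Y(N_1)-1)$.
\end{proof}

\subsection{A summary of the results}
We count an algebraic number among its own conjugates.

\begin{definition}
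A complex number is \emph{admissible} if it is an algebraic integer and none of its conjugates lies in the real interval $(-1,\infty)$.
\end{definition}

Note that $0$ and $1$ are not admissible, while $-1$ is.

\begin{theorem}\label{t.main}
The following hold.
\begin{enumerate}
\item A complex number $p\neq1$ is a reliability root if and only if $p=1/y$ for an admissible $y$.
\item If $y\neq-1$ is admissible and $k\geq1$, then $\Rel(G;1/y)=0$ for some simple $k$-edge-connected graph $G$. The number $-1$ is not a reliability root of any simple graph.
\end{enumerate}
\end{theorem}

Recall that a graph is \emph{series-parallel} if it has no $K_4$ minor or, equivalently, has tree-width at most $2$.

\begin{theorem}\label{t.tw}
Let $y$ be a non-zero complex number.
\begin{enumerate}
\item If $y$ is admissible, then $h_G(y)=0$ for some connected graph $G$ of tree-width at most $3$.
\item We have $h_G(y)=0$ for some connected series-parallel graph $G$ if and only if either $y$ is a root of unity other than $1$, or $y$ is admissible and all of its conjugates have modulus greater than $1$.
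\end{enumerate}
\end{theorem}

Both theorems are proved in Section~\ref{s.places}. We record some consequences first.

\begin{corollary}\label{c.cons}
The following hold.
\begin{enumerate}
\item For each $k$, the reliability roots of simple $k$-edge-connected graphs are dense in $\mathbb{C}$.
\item If $\alpha$ is an algebraic integer, then $1/(\alpha-n)$ is a reliability root of a series-parallel graph for all large integers $n$. In particular, every number field is generated by a reliability root.
\end{enumerate}
\end{corollary}
\begin{proof}
The numbers $a+bi$ with $a,b\in\mathbb{Z}[\sqrt2]$ and $b\neq0$ are dense in $\mathbb{C}$. They have no real conjugates, so they are admissible, and this gives the first item. For the second, when $n$ is large every conjugate of $\alpha-n$ has real part less than $-1$.
\end{proof}

\begin{example}
The number $1+i$ is admissible. Here a graph is easy to find: replacing each edge of a $5$-cycle by four parallel edges gives $c=(y^4-1)^4(y^4+4)$, which vanishes at $y=1+i$. By Theorem~\ref{t.main}, $i(1+\sqrt2)^j$ is a reliability root for every integer $j$. On the other hand $(1-\sqrt5)/2$ is not one, although it lies in an interval where the roots are dense, because its reciprocal is conjugate to $(\sqrt5-1)/2$.
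\end{example}

\section{A local-global principle}\label{s.lg}

Let $K$ be a number field. By Lemma~\ref{l.sp}, the parallel composition of graphs with resistances $u$ and $u'$ has $c=c_1c_2(1+u+u')$. When this is non-zero, its resistance is
\[ u\circ u':=\frac{uu'}{1+u+u'} . \]
This suggests the following definition.

\begin{definition}
A non-empty set $U\subseteq K$ is a \emph{zero-free system} if, for all $u,u'\in U$,
\[ u+u'\in U,\qquad 1+u+u'\neq0,\qquad u\circ u'\in U . \]
Its set of \emph{weights} is $\Y:=\{1+1/u \mid u\in U\setminus\{0,-1\}\}$.
\end{definition}

Since $(1+1/u)(1+1/u')=1+1/(u\circ u')$, the weights form a subsemigroup of $K^\times$, and $1\notin\Y$. Our examples all arise in one way. Let $\N$ be a non-empty class of two-terminal graphs, with edge weights in $K$, that is closed under series and parallel composition. If $c(N)\neq0$ for every $N\in\N$, then $\{u(N)\mid N\in\N\}$ is a zero-free system.

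The next theorem says that a zero-free system always has an explanation at a single place of $K$. Absolute values are assumed to be non-trivial.

\begin{theorem}\label{t.lg}
No zero-free system $U\subseteq K$ satisfies both of the following conditions.
\begin{enumerate}
\item[(L1)] For each non-archimedean absolute value on $K$, there is $u\in U$ with $|u|\geq1$.
\item[(L2)] For each embedding $\sigma:K\to\mathbb{C}$, there are $Y,Y'\in\Y$ with $|\sigma(Y)|>1$ and $\sigma(Y')\notin(0,\infty)$.
\end{enumerate}
\end{theorem}

We prove the theorem after a lemma. The lemma is a version, in several variables, of the fact that a linear recurrence sequence with no positive dominant root oscillates (see \cite{BG}).

\subsection{Sums of characters}

\begin{lemma}\label{l.char}
Let $\chi_1,\ldots,\chi_d$ be distinct homomorphisms from a commutative semigroup to $\mathbb{C}^\times$. Suppose that each takes a value of modulus greater than $1$, and a value outside $(0,\infty)$. If $f=\sum_j a_j\chi_j$, with $a_j\in\mathbb{C}$, is real-valued and bounded below, then every $a_j$ is zero.
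\end{lemma}
\begin{proof}
Suppose not, and discard the terms with $a_j=0$. Choose elements $g_1,\ldots,g_r$ of the semigroup that distinguish the $\chi_j$ from one another, and on which each $\chi_j$ takes values of both of the stated kinds. For $n\in\mathbb{Z}^r$ write
\[ \chi_j(n):=\prod_i\chi_j(g_i)^{n_i}=e^{\lambda_j(n)}\omega_j(n), \]
where $\lambda_j$ is a real linear form and $\omega_j$ is a unitary character of $\mathbb{Z}^r$. No $\omega_j$ is trivial, and $f(n):=\sum_ja_j\chi_j(n)$ is real and bounded below on $\mathbb{Z}_{>0}^r$.

The points of $\mathbb{R}_{>0}^r$ at which $\lambda_1$ is positive form a non-empty open cone. It therefore contains an integer point $b$ at which distinct forms among the $\lambda_j$ take distinct values. Let $J$ be the set of indices for which $\lambda_j(b)$ is largest. These indices share a single form $\lambda$, and $\lambda(b)>0$. The characters $\omega_j$ with $j\in J$ are consequently distinct.

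By compactness there is a sequence of integers $m\to\infty$ along which $\omega_j(b)^m\to1$ for all $j\in J$. Along this sequence, for each fixed $n\in\mathbb{Z}_{>0}^r$,
\[ e^{-\lambda(n+mb)}f(n+mb)\longrightarrow g(n):=\sum_{j\in J}a_j\omega_j(n). \]
As $f$ is real and bounded below, $g(n)\geq0$. Hence $g^2\leq\big(\sum_{j\in J}|a_j|\big)g$ on $\mathbb{Z}_{>0}^r$. Now average over $\{1,\ldots,L\}^r$ and let $L\to\infty$. By orthogonality of characters, the mean of $g$ tends to $0$, while that of $g^2=|g|^2$ tends to $\sum_{j\in J}|a_j|^2>0$. This is a contradiction.
\end{proof}

\subsection{Proof of the principle}

\begin{proof}[Proof of Theorem~\ref{t.lg}]
Suppose that $U$ is a zero-free system satisfying (L1) and (L2). Embeddings and absolute values extend from subfields, so we may assume that $K=\mathbb{Q}(U)=\mathbb{Q}(\Y)$. Let $K_{\mathbb{R}}:=K\otimes_{\mathbb{Q}}\mathbb{R}$. There are three steps: (1) the elements $Y-1$ positively span $K_{\mathbb{R}}$; (2) $U$ is an additive group; and (3) $U=K$.

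\medskip
\noindent\emph{Step 1.} Suppose that the convex cone generated by $\{Y-1\mid Y\in\Y\}$ is not all of $K_{\mathbb{R}}$. Then it lies in a closed half-space, so there is a non-zero real linear form $\psi$ with $\psi(Y)\geq\psi(1)$ for all $Y\in\Y$. On $K$ we can write $\psi=\sum_\sigma a_\sigma\sigma$, where $\sigma$ runs over the embeddings $K\to\mathbb{C}$ and the complex numbers $a_\sigma$ are not all zero. The embeddings restrict to distinct homomorphisms $\Y\to\mathbb{C}^\times$, because $\Y$ generates $K$. By (L2), this contradicts Lemma~\ref{l.char}.

\medskip
\noindent\emph{Step 2.} Consider a non-zero element
\[ w=\sum_i n_i(Y_i-1), \]
where the sum is finite, $Y_i=1+1/u_i\in\Y$, and the $n_i$ are positive integers. For large integers $L$ we have $Lu_i\in U\setminus\{0,-1\}$, and so $1+(Y_i-1)/L\in\Y$. Therefore $\Y$ contains
\[ \prod_i\Big(1+\frac{Y_i-1}{L}\Big)^{n_i}=1+\frac{w}{L}+O(L^{-2}), \]
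where the estimate is taken in $K_{\mathbb{R}}$. Write this element as $1+1/u^{(L)}$ with $u^{(L)}\in U$. Then $u^{(L)}/L\to w^{-1}$, so $w^{-1}$ lies in the closure of the convex cone generated by $U$.

By Step 1, the positive real multiples of such elements $w$ are dense in $K_{\mathbb{R}}$. Inversion is a homeomorphism of the dense open set of units of $K_{\mathbb{R}}$. It follows that the convex cone generated by $U$ is dense in $K_{\mathbb{R}}$, and so equals $K_{\mathbb{R}}$.

Thus, for non-zero $u\in U$, we can write $-u$ as a non-negative real combination of finitely many $u_i\in U$. This is a linear system with rational data, so it has a non-negative rational solution. Clearing denominators gives $Lu+\sum_i m_iu_i=0$, with integers $L\geq1$ and $m_i\geq0$, where some $m_i$ is positive. Then $-u=(L-1)u+\sum_im_iu_i\in U$. So $U$ is an additive group.

\medskip
\noindent\emph{Step 3.} The set
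\[ R:=\{z\in K\mid zU\subseteq U\} \]
is a subring of $K$ containing $\mathbb{Z}$. For $u\in U$ we have $u\circ(-u)=-u^2$, so $U$ is closed under squaring. Hence $2uu'=(u+u')^2-u^2-u'^2\in U$ for all $u,u'\in U$. That is, $2U\subseteq R$.

We claim that every prime number $\ell$ is invertible in $R$. If not, then by Chevalley's extension theorem $R$ lies in a valuation ring of $K$ in which $\ell$ is not invertible. So there is a non-archimedean absolute value with $|\ell|<1$ and $|z|\leq1$ for all $z\in R$. Since $2U\subseteq R$, the set $U$ is bounded in this absolute value.

By (L1), choose $u\in U$ with $|u|\geq1$. Replacing $u$ by $(1+\ell)u$ if necessary, we may assume that $u\neq-1$. Then $Y_1:=1+1/u\in\Y$ satisfies $0<|Y_1|\leq1$. For large $j$, the element $Y_2:=1+1/(\ell^ju)\in\Y$ satisfies $|Y_2|>1$. The value group is cyclic, so there are integers $a\geq1$ and $b\geq0$ for which $Y_3:=Y_1^aY_2^b\in\Y$ has $|Y_3|=1$. The valuation ring is finite modulo each power of its maximal ideal, and so $|Y_3^{\,n!}-1|\to0$ as $n\to\infty$. But $Y_3^{\,n!}\in\Y$, so the elements $1/(Y_3^{\,n!}-1)$ lie in $U$. They are unbounded, and this contradiction proves the claim.

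Hence $R$ contains both $\mathbb{Q}$ and $2U$, so $R=K$. As $U\neq\{0\}$, it follows that $U=K$. Taking $u=0$ and $u'=-1$ now gives $1+u+u'=0$, contrary to the definition of a zero-free system.
\end{proof}

\section{The places in detail}\label{s.places}

We first give the obstructions, which are known. We then construct the graphs needed for (L2), at real and at complex places, and assemble the proofs.

\subsection{The obstructions}
The first assertion below rests on the sign theorem of Brown and Colbourn \cite{BC}; for the second, see \cite{BD}. We include the short proofs.

\begin{lemma}\label{l.obs}
Let $G$ be a connected graph. Every non-zero root of $h_G$ is admissible. If $G$ is simple, then $h_G(-1)>0$.
\end{lemma}
\begin{proof}
A loop multiplies $h_G$ by $y$, so assume that $G$ is loopless, with $n$ vertices. We show by induction on the number of edges that $(-1)^{n-1}c(G)>0$ whenever all weights lie in $(-1,1)$. This is clear if there are no edges. Merging parallel edges keeps the weights in $(-1,1)$, so we may assume that $G$ is simple. For an edge $e$,
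\[ c(G)=c(G\setminus e)+(y_e-1)\,c(G/e). \]
The graph $G/e$ is connected and loopless, so the second term is non-zero with the required sign. The first term has that sign or is zero.

By \eqref{e.rel}, $h_G$ is positive on $(-1,1)$, and by its definition it is positive on $[1,\infty)$. As $h_G$ is monic with integer coefficients, its roots are admissible.

By continuity, $h_G(-1)\geq0$ for every connected loopless $G$. If $G$ is simple and $e$ is not a bridge, then $G/e$ is loopless, and so
\[ h_G(-1)=h_{G\setminus e}(-1)+h_{G/e}(-1)\geq h_{G\setminus e}(-1). \]
Deleting edges until a spanning tree remains gives $h_G(-1)\geq1$.
\end{proof}

\subsection{Real places and complete graphs}
Let $K_n^-$ be the two-terminal graph obtained from $K_n$ by deleting the edge $st$. The following estimate is of the kind used by Omar \cite{Om}.

\begin{lemma}\label{l.real}
Let $y<-1$, and give every edge weight $y$. For all large odd $n$, the effective weight $Y(K_n^-)$ is defined and is less than $-1$.
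\end{lemma}
\begin{proof}
Put $p=1/y\in(-1,0)$ and $R_n=\Rel(K_n;p)$. Expand $Z_1=\exp_*(c)$ on $K_n$ according to the block containing a fixed vertex, and multiply by $p^{\binom n2}$. This gives
\[ 1=\sum_{j=1}^n\binom{n-1}{j-1}p^{j(n-j)}R_j . \]
Let $\varepsilon_n:=\sum_{j=1}^{n-1}\binom nj|p|^{j(n-j)}$. Then $\varepsilon_n\leq2\sum_{j\geq1}(n|p|^{n/2})^j\to0$, and $|R_n-1|\leq\varepsilon_n\max_{j<n}|R_j|$. It follows that the $R_n$ are bounded, and then that $R_n\to1$.

Let $S_n:=p^{\binom n2-1}\spl(K_n^-)$. Summing over the possible components of $s$, which have $i+1$ vertices for some $i$, we get
\[ S_n=p^{n-2}\sum_{i=0}^{n-2}\binom{n-2}{i}p^{i(n-2-i)}R_{i+1}R_{n-1-i}
=p^{n-2}\big(2R_{n-1}+O(\varepsilon_{n-2})\big). \]
Also $R_n=\Rel(K_n^-;p)+(1-p)S_n$, so $\Rel(K_n^-;p)\to1$. Therefore
\[ u(K_n^-)=S_n/\Rel(K_n^-;p)=(2+o(1))\,p^{n-2}, \]
and $Y(K_n^-)=1+1/u(K_n^-)$ tends to $-\infty$ along the odd integers.
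\end{proof}

\subsection{Complex places and cones}
Series and parallel compositions cannot take effective weights out of the closed unit disc, as we will see in Section~\ref{ss.tw}. The inverse character can, and Proposition~\ref{p.cone} gives access to it. We write $F+st$ for the result of adding an edge between the terminals of $F$.

\begin{lemma}\label{l.complex}
Let $z\in\mathbb{C}\setminus\mathbb{R}$. There is a two-terminal graph $F$, with every edge of weight $z$, such that $\spl(F)\neq0$ and $|Y(F)|>1$. Moreover, $F+st$ has tree-width at most $3$.
\end{lemma}
\begin{proof}
If $|z|>1$, take a single edge. Otherwise, a path of two edges has effective weight $(1+z)/2$, which is non-real and has modulus less than $1$. Subdividing edges preserves tree-width at most $3$, so by Lemma~\ref{l.sp}(3) we may assume that $|z|<1$. Put $v=z-1$.

We begin by computing $Z_{-1}$ on theta graphs. For a two-terminal graph $H$, weight each edge set $A$ by $(-1)^jv^A$, where $j$ is the number of components of $(V,A)$ containing neither terminal. Let $a(H)$ be the total weight of the sets that join $s$ to $t$, and $b(H)$ the total weight of the others. By \eqref{e.Z},
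\begin{equation}\label{e.ab}
Z_{-1}(H)=b(H)-a(H),\qquad Z_{-1}(H/st)=-a(H)-b(H).
\end{equation}
Both $b$ and $a+b$ are multiplicative under parallel composition. For a path with $\ell$ edges, $a=v^\ell$ and $b=v^\ell-(v-1)^\ell$.

The number $\theta:=v/(v-1)=(z-1)/(z-2)$ is non-real, and $|\theta|<1$ because $\re z<3/2$. Choose $\ell\geq1$ so that $\tau:=\theta^\ell$ has $\re\tau\leq0$. Let $H$ be the parallel composition of $m$ paths, each with $\ell$ edges. Then $b(H)\neq0$ and
\[ \frac{a(H)+b(H)}{b(H)}=\Big(\frac{1-2\tau}{1-\tau}\Big)^m . \]
Since $|1-2\tau|^2-|1-\tau|^2=3|\tau|^2-2\,\re\tau>0$, we can fix $m$ so that this ratio has modulus greater than $2$.

Now regard the cone $\widehat{H}_\eta$ as a two-terminal graph with the same terminals as $H$. Identifying the terminals of $\widehat{H}_0$, and merging the two resulting parallel edges of weight $0$, gives the cone over $H/st$ with $\eta=0$. So Proposition~\ref{p.cone}, with \eqref{e.id} and \eqref{e.ab}, gives
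\[ c(\widehat{H}_0)=b(H)-a(H),\qquad c(\widehat{H}_0)+\spl(\widehat{H}_0)=-a(H)-b(H). \]
Hence $\spl(\widehat{H}_0)=-2b(H)\neq0$, and
\[ |Y(\widehat{H}_0)|=\Big|\frac{a(H)+b(H)}{2b(H)}\Big|>1 . \]
Both $c(\widehat{H}_\eta)$ and $\spl(\widehat{H}_\eta)$ are polynomials in $\eta$, so the same conclusions hold for $\eta=z^M$ when $M$ is large. Obtain $F$ from this cone by replacing each edge of weight $z^M$ at the new vertex by $M$ parallel edges of weight $z$. Finally, $H+st$ is series-parallel, and adding a vertex raises tree-width by at most $1$.
\end{proof}

\subsection{Simple graphs of high edge-connectivity}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Two parallel edges have $h_G=1+y$. In view of this and Lemma~\ref{l.obs}, it remains only to prove the first assertion of Item~(2).

Let $y\neq-1$ be admissible, let $k\geq1$, and put $K=\mathbb{Q}(y)$. Suppose for a contradiction that $h_G(y)\neq0$ for every simple $k$-edge-connected graph $G$. Let $\N$ be the class of simple $k$-edge-connected two-terminal graphs with non-adjacent terminals and all weights equal to $y$. By \eqref{e.rel}, $c(N)\neq0$ for all $N\in\N$.

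If every edge of a two-terminal graph is replaced by a member of $\N$, then the result is in $\N$. Indeed, it is simple with non-adjacent terminals, since the terminals of each piece are non-adjacent. Every edge cut divides the vertices of some piece, and so has at least $k$ edges. In particular, $\N$ is closed under series and parallel composition, and $U:=\{u(N)\mid N\in\N\}$ is a zero-free system. We show that it satisfies (L1) and (L2), contradicting Theorem~\ref{t.lg}.

We need one further family. The graph $N_0:=K_{k+2}^-$ is in $\N$. Put
\[ u_0:=u(N_0),\qquad w:=u_0+\frac1{y-1}, \]
so that $w$ is the resistance of $N_0$ in series with a single edge. For $d\geq k$, let $\Theta_d$ be the parallel composition of $d$ copies of this series composition. It consists of $d$ copies of $N_0$ sharing the vertex $s$, together with a vertex $t$ of degree $d$, and so $\Theta_d\in\N$. If $w\neq0$, then
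\begin{equation}\label{e.theta}
Y(\Theta_d)=(1+1/w)^d .
\end{equation}

\emph{Non-archimedean places.} As $y$ is an algebraic integer, $|1/(y-1)|\geq1$. If $|u_0|\geq1$, there is nothing to prove. Otherwise $|w|\geq1$, so $|Y(\Theta_k)-1|\leq1$ by \eqref{e.theta}. Then $|u(\Theta_k)|\geq1$. This proves (L1).

For (L2), note that $c(N)$ and $\spl(N)$ are integer polynomials in $y$. So applying an embedding $\sigma$ amounts to giving the edges weight $\sigma(y)$.

\emph{Real places.} If $\sigma(y)$ is real, then $\sigma(y)<-1$, because $y$ is admissible and $y\neq-1$. By Lemma~\ref{l.real} there is $n\geq k+2$ with $\sigma(Y(K_n^-))<-1$. This weight serves as both $Y$ and $Y'$.

\emph{Complex places.} Suppose that $\sigma(y)$ is not real. We first find $N\in\N$ such that $z:=\sigma(Y(N))$ is defined and non-real. If $\sigma(u_0)$ is non-real, take $N=N_0$. Otherwise $\sigma(w)$ is non-real, and hence so is $\sigma(1+1/w)$. Two consecutive powers of a non-real number cannot both be real, so by \eqref{e.theta} one of $\Theta_k$ and $\Theta_{k+1}$ will do. Set $Y':=Y(N)$.

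Now take the graph $F$ given by Lemma~\ref{l.complex} for this $z$, and replace each of its edges by $N$. The result lies in $\N$. By Lemma~\ref{l.sp}(3), its effective weight $Y$ satisfies $|\sigma(Y)|=|Y(F)|>1$. This proves (L2).
\end{proof}

\subsection{Graphs of small tree-width}\label{ss.tw}

\begin{proof}[Proof of Theorem~\ref{t.tw}]
The graph with two vertices and $m$ parallel edges has $h_G=1+y+\cdots+y^{m-1}$. This deals with the roots of unity other than $1$, and in particular with $y=-1$.

For Item~(1), let $y\neq-1$ be admissible. Let $\N$ consist of the two-terminal graphs $N$, with all weights $y$, for which $N+st$ has tree-width at most $3$. Replacing an edge of one member by another member gives a member, since gluing graphs along an edge does not increase tree-width. In particular, $\N$ is closed under series and parallel composition. If $c$ does not vanish on $\N$, then the resistances form a zero-free system in $\mathbb{Q}(y)$. The resistance $1/(y-1)$ of a single edge verifies (L1). Its weight $y$ verifies (L2) at real places. At complex places take $Y'=y$, and obtain $Y$ from Lemma~\ref{l.complex}. This contradicts Theorem~\ref{t.lg}.

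For Item~(2), let $\N$ instead consist of the graphs built from a single edge by series and parallel composition. If $y$ is admissible and all of its conjugates have modulus greater than $1$, then a single edge verifies both (L1) and (L2). As before, $c$ vanishes on some member of $\N$.

For the converse we follow the argument behind Wagner's theorem \cite{Wa}, keeping track of the boundary case. By Lemma~\ref{l.obs}, it is enough to show that $h_G(z)\neq0$ when $G$ is series-parallel, $0<|z|\leq1$, and $z$ is not a root of unity. The polynomial $h_G$ is multiplicative over blocks, a loop contributes the factor $z$, and every other block of $G$ belongs to $\N$ for some choice of terminals \cite{Du}.

Give all edges weight $z$. We claim that each $N\in\N$ has $c(N)\neq0$ and $\spl(N)\neq0$, and that $Y(N)$ is either a positive power of $z$ or a point of the open unit disc. This holds for an edge. For $u\neq0$, we have $|1+1/u|\leq1$ if and only if $\re u\leq-\frac12$, and likewise with strict inequalities. So a series composition of two graphs satisfying the claim has $c\neq0$ and $\re u\leq-1$, and its effective weight lies in the open disc. A parallel composition has $\spl\neq0$, and its effective weight is the product of the two effective weights. This product has the stated form. In particular it is not $1$, so $c\neq0$. The claim follows by induction.
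\end{proof}

\begin{remark}
We return to the three lines of work described in Section~\ref{s.intro}. Each known restriction on reliability roots is the failure of one local condition in Theorem~\ref{t.lg}. Integrality of $1/p$, which accounts for the shape of the rational roots, comes from the non-archimedean places. The Brown--Colbourn interval comes from the real places. The unit disc comes from the complex places, but it is an obstruction only for restricted classes such as series-parallel graphs, since cones remove it. Simplicity and high edge-connectivity create no new obstruction apart from $p=-1$. Nor does passing from graphs to matroids create new roots, because the proof that non-zero roots are admissible applies unchanged to $T_M(1,y)$ for any matroid $M$.

Our argument gives no useful bound on the size of a graph with a prescribed root. The graphs it produces have vertex cuts of size at most two, and need not be planar. We have not determined the reliability roots of planar graphs, or of graphs of high vertex-connectivity.
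\end{remark}

\end{document}
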